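\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Zp}{\mathbf{Z}_p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\im}{im}

\newtheorem{itheo}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\renewcommand{\thesection}{\Roman{section}}

\title{Orders of differentials for crystallographic groups and abelian schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest possible order of each differential in the integral
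Hochschild--Serre spectral sequence of a semidirect product $\ZZ^n\rtimes G$,
and in the integral Leray spectral sequence of a complex abelian scheme. The
bound of Lieberman and Sah is attained, with one exception: $d_3$ is always
killed by $12$. The proof combines a congruence for endomorphisms of truncated
group rings with a splitting theorem for the cohomology of affine groups over
Galois rings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $G$ be a group, $L$ a $G$-lattice (a $G$-module that is free of finite rank
over $\ZZ$) and $M$ a $G$-module. We compute the universal orders of the
differentials in the following two spectral sequences:
\begin{enumerate}
\item the Hochschild--Serre spectral sequence
\[ E_2^{s,t}=H^s(G,\Lambda^tL^*\otimes M)\Longrightarrow H^{s+t}(L\rtimes G,M); \]
\item the Leray spectral sequence
\[ E_2^{s,t}=H^s(B,\Lambda^tL^*\otimes M)\Longrightarrow H^{s+t}(\mathcal{T},M) \]
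of the torus bundle $\mathcal{T}=\widetilde B\times_G(L_\RR/L)\to B$ attached to
a principal $G$-cover $\widetilde B\to B$. Every abelian scheme over a complex
variety is a bundle of this kind.
\end{enumerate}

No differential hits the row $t=0$, since there is a section. For $1\leq a<b$
and $r=b-a+1$, write
\[ d_{a,b}=d_r : E_r^{*,b}\longrightarrow E_r^{*+r,a}. \]
The \emph{order} of $d_{a,b}$ is the least positive integer that kills it.
Multiplication by an integer $m$ on $L$ acts on the row $t$ by $m^t$. Hence the
order of $d_{a,b}$ divides
\[ \beta(a,b)=\gcd_{m\in\ZZ}\,(m^b-m^a). \]
This is Lieberman's argument. It gives the rational degeneration for abelian
schemes, a special case of Deligne's theorem \cite{De}, and Sah \cite{Sa} used it
to bound the differentials for semidirect products. The problem is to know how
much of this bound really occurs.

Charlap and Vasquez \cite{CV} expressed $d_2$ through characteristic classes of
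order at most $2$, and showed that it can be nonzero. For each prime $p$, Totaro
\cite{To} found semidirect products with a nonzero differential $d_r$ modulo $p$
for some $r\geq p$. Examples with $G$ cyclic are due to Langer and L\"uck
\cite{LL} and to Petrosyan and Putrycz \cite{PP}, and Petrov \cite{Pe} studied
the extension class that links the rows $p$ and $1$. As far as I know, no
differential of order divisible by the square of a prime had been found.

Define
\[ e(a,b)=\begin{cases}
\beta(a,b) & \text{if $b-a\neq 2$,}\\
\gcd(12,\beta(a,b)) & \text{if $b-a=2$.}
\end{cases} \]
Thus $e(a,b)=\beta(a,b)$ unless $b-a=2$ and $a\geq 3$, in which case
$\beta(a,b)=24$ and $e(a,b)=12$. For $a$ large the first values are
\[ \begin{array}{c|cccccccc}
r & 2&3&4&5&6&7&8&9\\ \hline
e & 2&12&2&240&2&504&2&480
\end{array} \]
and for $r=2k+1\geq 5$ one gets the denominator of $B_{2k}/4k$, where $B_{2k}$ is
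the Bernoulli number (see \cite{Ad}). Our main result is that $e(a,b)$ is the
exact answer, in both settings.

\begin{itheo}\label{A}
In the spectral sequences (1) and (2), $d_{a,b}$ is killed by $e(a,b)$.
\end{itheo}

\begin{itheo}\label{B}
Let $n\geq 2$. There exist
\begin{enumerate}
\item a finite group $G$ and a faithful $G$-lattice $L$,
\item a projective abelian scheme over a smooth projective complex variety,
\end{enumerate}
in whose spectral sequences with constant coefficients $\ZZ$ the differential
$d_{a,b}$ has order exactly $e(a,b)$, for all $1\leq a<b\leq n$.
\end{itheo}

The same construction settles the question modulo $p$.

\begin{itheo}\label{C}
With coefficients $\FF_p$, the differential $d_{a,b}$ always vanishes if $p-1$
does not divide $b-a$. If $p-1$ divides $b-a$, it is nonzero for some finite
group $G$ and $G$-lattice $L$, and for some projective abelian scheme over a
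smooth projective complex variety.
\end{itheo}

Here is an outline of the proof. The rows between $a$ and $b$ are governed by the
functor $L\mapsto I^a/I^{b+1}$, where $I$ is the augmentation ideal of $\ZZ[L]$.
An endomorphism of this functor acts on $I^t/I^{t+1}$ by a scalar $c_t$, and
$c_b-c_a$ kills $d_{a,b}$. We show that $e(a,b)$ always divides $c_b-c_a$. This
congruence produces a class of large order in the cohomology of a finite group,
with coefficients in a truncated group ring. The central step is to move that
class into the chain complex of a torus, which we do with an affine group over a
Galois ring. This step is an explicit finite substitute for Scorichenko's
comparison of functor homology with the homology of linear groups \cite{FP}, and
it uses a weight argument of Quillen \cite{Qu}. Godeaux--Serre varieties then
give the abelian schemes, and a theorem of Achinger gives the finite groups.

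\section{Truncated group rings}

\subsection{Notation and reminders}
The integers $1\leq a<b$ are fixed until the last subsection. A \emph{diagram} is
a sequence of abelian groups $D^a\to D^{a+1}\to D^b$, and a \emph{codiagram} is a
sequence $D^b\to D^{a+1}\to D^a$. If $b=a+1$, the map between $D^{a+1}$ and $D^b$
is the identity. For a diagram and a codiagram respectively, we set
\[ \omega(D^\bullet)=\frac{\im(D^{a+1}\to D^b)}{\im(D^a\to D^b)},
\qquad
\kappa(D^\bullet)=\frac{\ker(D^b\to D^a)}{\ker(D^b\to D^{a+1})}. \]
These are functors, so they take retracts to retracts. They commute with filtered
colimits. On finite groups, Pontryagin duality exchanges $\omega$ and $\kappa$.

Let $B$ be a CW complex with a principal $G$-cover. A complex $C$ of $G$-modules
defines a complex of local systems on $B$, with hypercohomology $H^n(B,C)$. Let
$C^*(L,M)$ be the complex of normalized cochains of the group $L$ with values in
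$M$. The spectral sequence (2) is that of the canonical filtration of $C^*(L,M)$,
because the natural map from the realization of the nerve of $L$ to $L_\RR/L$ is
equivariant and is a homotopy equivalence. The spectral sequence (1) is the case
$B=BG$.

Write $\tau^{[c,b]}$ for the canonical truncation in degrees $[c,b]$. The
elements of $E_2^{n-b,b}$ that survive to $E_r$ are those coming from
$H^n(B,\tau^{[a+1,b]}C^*(L,M))$. Those that survive to $E_{r+1}$ are those coming
from $H^n(B,\tau^{[a,b]}C^*(L,M))$. Therefore
\begin{equation}\label{image}
d_{a,b}(E_r^{n-b,b})\simeq\omega\bigl(H^n(B,\tau^{[\bullet,b]}C^*(L,M))\bigr).
\end{equation}

\subsection{Polynomial chains}\label{chains}
Let $R$ be a commutative ring, $V$ an abelian group and $I\subset R[V]$ the
augmentation ideal. For $0\leq c\leq b$, put
\[ P^c_R(V)=I^c/I^{b+1}. \]
These functors are studied in Passi's book \cite{Pa}. We omit $R$ when $R=\ZZ$.
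If $V$ is a lattice with basis $(e_i)$ and $x_i=[e_i]-1$, then $P_R^c(V)$ is free
on the monomials in the $x_i$ whose degree lies in $[c,b]$. We write $\psi_m$ for
the endomorphism induced by multiplication by $m$ on $V$, so that
$\psi_m(x_i)=(1+x_i)^m-1$.

A homomorphism $W\to V$ makes $W$ act on $V$ by translations. The nerve of this
action is a simplicial abelian group, equal to $V\oplus W^i$ in degree $i$. It
corresponds to the complex $[W\to V]$ under the Dold--Kan equivalence. Apply
$P_R^c$ to it, and let $K^c_R(W\to V)$ be the resulting normalized chain complex,
placed in cohomological degrees $\leq 0$. We put $K_R^c(W)=K_R^c(W\to 0)$.

If $V$ and $W$ are lattices, the term of degree $-i$ is free on the monomials of
degree in $[c,b]$ that contain a variable from each of the $i$ copies of $W$. In
particular the complex lives in degrees $[-b,0]$. For a lattice $L$, let
\[ X^c(L)=\Hom(K^c(L),\ZZ). \]
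The next lemma is classical.

\begin{lemm}\label{trunc}
We have $H^{-t}(K^c(L))=\Lambda^tL$ for $c\leq t\leq b$, and the other cohomology
groups vanish. In the derived category of $G$-modules there are isomorphisms
$X^c(L)\otimes M\simeq\tau^{[c,b]}C^*(L,M)$, compatible with change of $c$.
\end{lemm}

\begin{proof}
On lattices, $I^t/I^{t+1}=\Sym^t$. Applying $\Sym$ to the nerve of $L$ gives the
bar construction of the augmented algebra $\Sym L$. By the Koszul resolution, its
part of weight $t$ has homology only in degree $t$, equal to $\Lambda^tL$. The
first assertion follows by descending induction on $c$.

The complex $X^0(L)$ is the subcomplex of $C^*(L,\ZZ)$ formed by the cochains
that are polynomial of degree $\leq b$. For $t\leq b$, it contains the cup
products of $t$ linear forms, and these generate $H^t(L,\ZZ)$. So
$H^t(X^0(L))\to H^t(L,\ZZ)$ is a surjection between free modules of the same
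rank, and is bijective. The chain complexes involved are free and have free
homology, so the same holds with coefficients in $M$. Thus
$X^0(L)\otimes M\simeq\tau^{[0,b]}C^*(L,M)$, and the first assertion identifies
the quotient $X^c(L)\otimes M$ with the truncation in degrees $\geq c$.
\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
For all $B$, $G$, $L$ and $M$, the differential $d_{a,b}$ is killed by $e(a,b)$.
\end{prop}

\begin{proof}
Let $\phi$ be an endomorphism of the functor $P^a$ on lattices, which preserves
each $P^t$ and acts on $I^t/I^{t+1}$ by an integer $c_t$. Then $\phi-c_a$ maps
$P^a$ to $P^{a+1}$, and restricts to $c_b-c_a$ on $P^b$. By duality we get an
equivariant map $X^{a+1}(L)\to X^a(L)$ whose composite with $X^a(L)\to X^b(L)$ is
$c_b-c_a$ times the canonical map. By \eqref{image} and Lemma \ref{trunc}, the
integer $c_b-c_a$ kills $d_{a,b}$. Taking $\phi=\psi_m$ gives the bound
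$\beta(a,b)$.

Suppose now that $b=a+2$. The formula $\Theta[v]=[v]\log[v]$ defines a derivation
of $\QQ[L]/I^{b+1}$, which is natural in $L$ and acts on $I^t/I^{t+1}$ by $t$. We
have
\[ \Theta(x_i)=(1+x_i)\log(1+x_i)=x_i+\frac{x_i^2}{2}-\frac{x_i^3}{6}+\cdots \]
and only these three terms contribute to the action on $I^a/I^{a+3}$. So
$\phi=6\Theta$ preserves $P^a(L)$, and it has $c_b-c_a=12$.
\end{proof}

This proves Theorem \ref{A}.

\section{Congruences for endomorphisms}

\subsection{Integer-valued polynomials}
Let $p$ be a prime. The minimum of $v_p(m^b-m^a)$ over the multiples $m$ of $p$
is $a$. Its minimum over the other integers is given by the structure of
$\Zp^\times$. We find that $p$ divides $e(a,b)$ if and only if $p-1$ divides
$b-a$. We assume this from now on, and write $b-a=(p-1)h$. Then
\[ v_p(e(a,b))=\begin{cases}
\min(a,v_2(h)+2) & \text{if $p=2$ and $h\geq 4$ is even,}\\
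\min(a,v_p(h)+1) & \text{otherwise.}
\end{cases} \]

Let $\mathcal{C}\subset\QQ_p[m]$ be the $\Zp$-module spanned by the products
\[ \binom{m}{n_1}\cdots\binom{m}{n_a},\qquad n_i\geq 1,\quad n_1+\cdots+n_a\leq b. \]
It contains every product of $a$ integer-valued polynomials without constant term
whose total degree is at most $b$.

\begin{lemm}\label{poly}
We have $m^b-m^a\in e(a,b)\,\mathcal{C}$.
\end{lemm}

\begin{proof}
Let $w=m^{p-1}-1$. The polynomial $mw/p$ is integer-valued, so
\begin{equation}\label{mw}
m^aw^i\in p^{\min(i,a)}\mathcal{C}\qquad\text{for $1\leq i\leq h$.}
\end{equation}
Consider the expansion
\[ m^b-m^a=\sum_{i=1}^h\binom{h}{i}m^aw^i . \]
The terms with $i\geq a$ lie in $p^a\mathcal{C}$. Since
$v_p\binom{h}{i}\geq v_p(h)-v_p(i)$, a term with $i<a$ lies in
$p^{v_p(h)+i-v_p(i)}\mathcal{C}$. As $i-v_p(i)\geq 1$, the sum lies in
$p^{\min(a,v_p(h)+1)}\mathcal{C}$.

The remaining case is $p=2$, $h\geq 4$ even and $a\geq v_2(h)+2\geq 3$. We must
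show that the sum lies in $4h\,\mathcal{C}$. This holds for each term with
$i\geq 3$, because then $i-v_2(i)\geq 2$. The first two terms add up to
$\frac h2\,m^a(2w+(h-1)w^2)$. Since $w=m-1$, we have
\[ m^a\bigl(2w+(h-1)w^2\bigr)=24\,m^{a-1}\binom{m}{4}-m^aw^3+(h+2)\,m^aw^2 . \]
The first term on the right lies in $8\,\mathcal{C}$ because $a+3\leq b$. The
other two lie in $8\,\mathcal{C}$ by \eqref{mw}.
\end{proof}

\subsection{Endomorphisms of truncated group rings}
The multiplicative monoid $\Mat_b(\ZZ)$ acts on $P_R^a(\ZZ^b)$.

\begin{prop}\label{cong}
Let $\phi$ be an $R$-linear endomorphism of $P_R^a(\ZZ^b)$ that commutes with
$\Mat_b(\ZZ)$.
\begin{enumerate}
\item For $a\leq t\leq b$, the map $\phi$ preserves $P_R^t(\ZZ^b)$ and acts on
$I^t/I^{t+1}$ by a scalar $c_t\in R$.
\item If $R=\Zp$, then $c_b\equiv c_a \bmod e(a,b)$.
\item If $R=\FF_p$, then $c_b=c_a$.
\end{enumerate}
\end{prop}

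\begin{proof}
The coordinate projection that kills $e_i$ acts by setting $x_i=0$. For
$i\leq t$, it kills $x_1\cdots x_t$, and hence also $\phi(x_1\cdots x_t)$. So
every monomial of $\phi(x_1\cdots x_t)$ is divisible by $x_1\cdots x_t$, and
$\phi(x_1\cdots x_t)\equiv c_t\,x_1\cdots x_t \bmod I^{t+1}$ for some $c_t$.
Every monomial of degree $t$ is the image of $x_1\cdots x_t$ under an element of
$\Mat_b(\ZZ)$. This proves (1).

Let $R=\Zp$. After inverting $p$, we can grade $P^a_R(\ZZ^b)$ by the degree in
the elements $\log(1+x_i)$. If $\pi_t$ are the corresponding projectors, then
$\psi_m=\sum m^t\pi_t$. The map $\phi$ commutes with $\psi_2$, so (1) gives
$\phi=\sum c_t\pi_t$. Let $\ell$ be the linear form that sends $m^t$ to $c_t$ for
$a\leq t\leq b$. The coefficient of $x_1^{n_1}\cdots x_a^{n_a}$ in
$\psi_m(x_1\cdots x_a)$ is $\prod_i\binom{m}{n_i}$. Its coefficient in
$\phi(x_1\cdots x_a)$ is therefore $\ell\bigl(\prod_i\binom{m}{n_i}\bigr)$. Hence
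$\ell(\mathcal{C})\subset\Zp$, and (2) follows from Lemma \ref{poly}.

Let $R=\FF_p$. We have $\psi_{1+p}(x_i)=x_i+x_i^p+x_i^{p+1}$. So $\psi_{1+p}-1$
induces a map $I^t/I^{t+1}\to I^{t+p-1}/I^{t+p}$ for $a\leq t\leq b-p+1$. This
map commutes with $\phi$, and it sends $x_1\cdots x_t$ to
$x_1\cdots x_t(x_1^{p-1}+\cdots+x_t^{p-1})\neq 0$. Hence $c_t=c_{t+p-1}$, which
proves (3).
\end{proof}

\begin{defi}
An endomorphism $\phi$ of $P^a_R(V)$ has \emph{type $N$} if it kills $P^b_R(V)$
and $\phi-N$ takes values in $P_R^{a+1}(V)$. A pair of integers $j\geq v\geq 1$
is \emph{admissible} if the following holds for $R=\ZZ/p^j$: whenever an
endomorphism of $P^a_R(\ZZ^b)$ of type $N$ commutes with $\Mat_b(\ZZ)$, we have
$p^v\mid N$.
\end{defi}

\begin{coro}\label{adm}
The pair $(1,1)$ is admissible, and $(j,v_p(e(a,b)))$ is admissible for some $j$.
\end{coro}

\begin{proof}
An endomorphism of type $N$ has $c_a=N$ and $c_b=0$, so the first assertion is
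Proposition \ref{cong}(3). Let $v=v_p(e(a,b))$. For $j\geq v$, the pairs
$(\phi,N\bmod p^j)$ that violate admissibility form an inverse system of finite
sets. Its limit is empty by Proposition \ref{cong}(2), so one of the sets is
empty.
\end{proof}

\section{Linear and affine groups over Galois rings}

Fix an admissible pair $(j,v)$ and put $R=\ZZ/p^j$. We say that an abelian group
is \emph{large} if it is not killed by any integer $N$ with $p^v\nmid N$. A group
with a large retract is large.

Choose $k$ such that $p^j$ divides $\binom{p^k}{i}$ for $1\leq i\leq b$. Then
$[p^kx]=1$ in $R[V]/I^{b+1}$ for all $x\in V$, so that
\begin{equation}\label{modk}
P^c_R(V)=P^c_R(V/p^k).
\end{equation}
The monomial bases of \S\ref{chains} are therefore available for free
$\ZZ/p^{2k}$-modules of finite rank. For such a module $V$, Lemma \ref{trunc}
gives $H^{-t}(K^c_R(V))=\Lambda^t(V/p^j)$ for $c\leq t\leq b$, and zero
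otherwise. This is natural in $V$, since homomorphisms lift to lattices.

Finally, put
\[ f=2b+3,\qquad q=p^f,\qquad S=W(\FF_q)/p^{2k},\qquad A=S^b,\qquad G_1=\GL_b(S). \]

\subsection{A tautological class}

\begin{lemm}\label{units}
If $P^a_R(A)$ has a $G_1$-equivariant endomorphism $\phi$ of type $N$, then
$p^v\mid N$.
\end{lemm}

\begin{proof}
Let $g,g_0,\dots,g_b\in\Mat_b(S)$, and put $g_J=g+\sum_{i\in J}g_i$ for
$J\subset\{0,\dots,b\}$. For $x\in A$ we have
\[ \sum_J(-1)^{|J|}[g_Jx]=[gx]\prod_{i=0}^b(1-[g_ix])\in I^{b+1}. \]
So the action of $g$ on $P_R^a(A)$ is a linear combination of the actions of the
$g_J$ with $J\neq\emptyset$. Take $g=\operatorname{diag}(\lambda,1,\dots,1)$ with
$\lambda\in pS$, and $g_i=\operatorname{diag}(\lambda_i,0,\dots,0)$, where the
residues of $\lambda_0,\dots,\lambda_b$ are linearly independent over $\FF_p$.
Then $g_J$ is invertible for $J\neq\emptyset$, so $\phi$ commutes with $g$. By
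the Smith normal form, $\phi$ commutes with all of $\Mat_b(S)$.

The group $\ZZ/p^{2k}$ is a direct summand of $S$. Hence $(\ZZ/p^{2k})^b$ is an
$\Mat_b(\ZZ)$-equivariant retract of $A$. Composing $\phi$ with the inclusion and
the retraction, and using \eqref{modk}, we get an endomorphism of $P^a_R(\ZZ^b)$
of type $N$ that commutes with $\Mat_b(\ZZ)$. We conclude by admissibility.
\end{proof}

Let $Y=P^a_R(A)/P^b_R(A)$ and $G_2=Y\rtimes G_1$. This is a finite group, which
acts on $A$ through $G_1$.

\begin{prop}\label{taut}
The group $\kappa\bigl(H^2(G_2,P_R^\bullet(A))\bigr)$ is large.
\end{prop}

\begin{proof}
Write $P^c$ for $P^c_R(A)$. Let $\iota\in H^1(G_2,Y)$ be the class of the cocycle
$(y,g)\mapsto y$. Its coboundary $\partial\iota\in H^2(G_2,P^b)$ dies in
$H^2(G_2,P^a)$. Suppose that $N\partial\iota$ dies in $H^2(G_2,P^{a+1})$. Then
$N\partial\iota=\partial\eta$ for some $\eta\in H^1(G_2,P^{a+1}/P^b)$, so
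$N\iota-\eta$ lifts to a class $z\in H^1(G_2,P^a)$.

The normal subgroup $Y$ acts trivially on all these modules. The restriction of
$z$ to $Y$ is therefore a $G_1$-equivariant homomorphism $Y\to P^a$. Its
composite with $P^a\to P^a/P^{a+1}$ is $N$ times the projection. So
$P^a\to Y\to P^a$ has type $N$, and $p^v\mid N$ by Lemma \ref{units}.
\end{proof}

\subsection{The affine group}
Let $\Sigma=\{0,\dots,b\}$, and let $s:S^\Sigma\to S$ be the sum of the
coordinates. Put
\[ Q=\{g\in\GL(S^\Sigma) : s\circ g=s\},\qquad U=\ker s. \]
Thus $Q$ is the group of affine transformations of the hyperplane $s=1$. For
$\sigma\subset\Sigma$, let $U_\sigma=U\cap S^\sigma$, and let $Q_\sigma\subset Q$
be the subgroup that fixes $S^\sigma$ pointwise. Set
\[ V=U\otimes_SA,\qquad V_\sigma=U_\sigma\otimes_SA. \]
The group $Q\times G_2$ acts on $V$. All exterior powers below are taken over
$\ZZ$.

\begin{lemm}\label{vanish}
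Let $\sigma\neq\emptyset$ and
$J_t=\Lambda^t(V/p^j)\big/\Lambda^t(V_\sigma/p^j)$. Then $H^i(Q_\sigma,J_t)=0$
for $i+t<f$.
\end{lemm}

\begin{proof}
The argument is Quillen's \cite[\S 11]{Qu}. We may assume $\sigma\neq\Sigma$.
Since $\sigma\neq\emptyset$, the module $S^\sigma$ has a complement $C$ contained
in $U$. Then $U=U_\sigma\oplus C$ and $Q_\sigma=D\rtimes\GL(C)$, with
$D=\Hom_S(C,U_\sigma)$. Let $\mu\simeq\FF_q^\times$ be the group of Teichm\"uller
scalars in $\GL(C)$. The subgroup $D\rtimes\mu$ is normal in $Q_\sigma$, so it is
enough to prove the vanishing for this subgroup, and for each of the composition
factors $J$ of $J_t$ under it. The normal $p$-subgroup $D$ acts trivially on $J$.
Hence
\[ H^i(D\rtimes\mu,J)=\bigl(H^i(D,\FF_p)\otimes J\bigr)^\mu . \]

Say that a character $\mu\to\overline{\FF}_p^\times$ has length $l$ if it can be
written $\lambda\mapsto\lambda^n$, where $n$ is a sum of $l$ powers of $p$. As a
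$\mu$-module,
\[ J_t/p=\bigoplus_{u=1}^t\Lambda^u\bigl((C\otimes_SA)/p\bigr)\otimes
\Lambda^{t-u}(V_\sigma/p), \]
so the characters occurring in $J$ have length between $1$ and $t$. The algebra
$H^*(D,\FF_p)$ is generated by $\Hom(D,\FF_p)$ in degree $1$ and $\Ext(D,\FF_p)$
in degree $2$. An element $\lambda\in\mu$ acts on $D$ by $\lambda^{-1}$, so the
characters occurring in these two spaces have length $1$. The characters
occurring in $H^i(D,\FF_p)\otimes J$ thus have a length $l$ with
$1\leq l\leq i+t<f$.

Such a character is nontrivial. Indeed, we may read the exponents of $p$ modulo
$f$ and carry, without changing $n$ modulo $q-1$. This leads to a positive
integer with at most $f$ digits in base $p$ and with digit sum less than $f$. It
is smaller than $q-1$.
\end{proof}

\begin{prop}\label{split}
The codiagram $H^2(G_2,P^\bullet_R(A))$ is a retract of the codiagram
$H^2(Q\times G_2,K^\bullet_R(V))$.
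\end{prop}

\begin{proof}
Fix $c\in\{a,a+1,b\}$. All the maps of complexes below are $G_2$-equivariant and
compatible with change of $c$. For $\sigma\subset\Sigma$, put
\[ K_\sigma=K^c_R\bigl(S^\sigma\otimes_SA\xrightarrow{\ s\ }A\bigr). \]
These are subcomplexes of $K_\Sigma$, increasing with $\sigma$, and
$K_\emptyset=P^c_R(A)$. The group $Q$ acts on $K_\Sigma$, and $Q_\sigma$ acts
trivially on $K_\sigma$.

If $\sigma\neq\emptyset$, the inclusion of $[V_\sigma\to 0]$ in
$[S^\sigma\otimes_SA\to A]$ is a chain homotopy equivalence. It gives a
simplicial homotopy equivalence between the nerves, and functors preserve
simplicial homotopies. So $K^c_R(V_\sigma)\to K_\sigma$ is a quasi-isomorphism.
For $\sigma=\Sigma$ it is $Q$-equivariant. It is therefore enough to show that
the inclusion
\[ \alpha:K_\emptyset\longrightarrow C^*(Q,K_\Sigma) \]
has a retraction after applying $H^2(G_2,-)$, compatibly with $c$. Here $C^*$
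denotes the total complex of normalized group cochains.

Given complexes $F_\sigma$ depending covariantly on $\sigma\subset\Sigma$, let
$\check C(F)$ be the total complex of
\[ \bigoplus_{|\sigma|=1}F_\sigma\longrightarrow\bigoplus_{|\sigma|=2}F_\sigma
\longrightarrow\cdots\longrightarrow F_\Sigma, \]
with the usual signs and with the first column in degree $0$. There is a natural
map $\rho_F:F_\emptyset\to\check C(F)$. We apply this to the three families
\[ K_\sigma\xrightarrow{\ i\ }F'_\sigma=C^*(Q_\sigma,K_\sigma)
\xrightarrow{\ u\ }F''_\sigma=C^*(Q_\sigma,K_\Sigma). \]
For $\sigma=\emptyset$ the composite is $\alpha$, so
\[ \rho_{F''}\circ\alpha=\check C(u)\circ\check C(i)\circ\rho_K. \]
We examine the three maps on the right.

The map $\rho_K$ is a quasi-isomorphism. In each degree, $K_\Sigma$ has a basis
of monomials, and $K_\sigma$ is spanned by those that involve no coordinate of
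$S^\Sigma$ outside $\sigma$. A monomial has degree at most $b$, so the set
$\sigma_0$ of coordinates that it involves is not all of $\Sigma$. Its
contribution to the augmented complex
$K_\emptyset\to\bigoplus_{|\sigma|=1}K_\sigma\to\cdots$ has one copy of $R$ for
each $\sigma\supset\sigma_0$. This contribution is acyclic because
$\sigma_0\neq\Sigma$.

The map $\check C(i)$ has a retraction, given by restriction from $Q_\sigma$ to
the trivial subgroup.

The map $\check C(u)$ induces an isomorphism on $H^2(G_2,-)$. Indeed $u$ is
injective, with cokernel $C^*(Q_\sigma,K_\Sigma/K_\sigma)$. For
$\sigma\neq\emptyset$, the cohomology of $K_\Sigma/K_\sigma$ consists of the
modules $J_t$ in degrees $-t$, for $c\leq t\leq b$. If $n-t\leq 2$, then
$n+t\leq 2b+2<f$, and so $H^n(Q_\sigma,J_t)=0$ by Lemma \ref{vanish}. Hence the
cokernel of $u$ has no cohomology in degrees $\leq 2$. This remains true after
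applying $\check C$, and then after taking the hypercohomology of $G_2$.

These three facts give the required retraction of $H^2(G_2,\alpha)$.
\end{proof}

\subsection{Construction of a lattice}
Let $G_3=Q\times G_2$.

\begin{coro}\label{lattice}
There is a $G_3$-lattice $L$ such that
$\kappa\bigl(H^2(G_3,K_R^\bullet(L))\bigr)$ is large.
\end{coro}

\begin{proof}
Choose a surjection $\pi:F\to V$, where $F$ is a free $\ZZ[G_3]$-module of finite
rank, and let $L=\pi^{-1}(p^kV)$. Consider the equivariant maps
\[ V/p^k=F/L\xrightarrow{\ p^k\ }L/p^k\xrightarrow{\ \pi\ }p^kV. \]
Their composite is multiplication by $p^k$, which is bijective because $V$ is
free over $\ZZ/p^{2k}$. So $V/p^k$ is a retract of $L/p^k$. By \eqref{modk},
$K^\bullet_R(V)$ is a retract of $K^\bullet_R(L)$. The corollary now follows from
Propositions \ref{taut} and \ref{split}.
\end{proof}

\section{Abelian schemes and crystallographic groups}

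\subsection{Godeaux--Serre varieties}
We use the following result of Serre \cite[Prop.~15]{Se}, in the form given by
Atiyah and Hirzebruch \cite[\S 6]{AH}. For every finite group $G$ and every
$d\geq 2$, there is a smooth complete intersection $Z$ of dimension $d$ in the
projective space of a complex representation of $G$, on which $G$ acts freely.
Let $B=Z/G$. The cover $Z\to B$ and the line bundle $\mathcal{O}(1)$ define a map
$B\to BG\times\mathbf{CP}^\infty$, which is $d$-connected by the Lefschetz
hyperplane theorem.

We keep the admissible pair $(j,v)$, the ring $R$, and the lattice $L$ of
Corollary \ref{lattice}. Take $G=G_3$ and $d=b+4$.

\begin{prop}\label{variety}
The group $\omega\bigl(H^{2d-2}(B,X^\bullet(L)\otimes R)\bigr)$ is large.
\end{prop}

\begin{proof}
The complexes $K_R^c(L)$ live in degrees $[-b,0]$, so
\[ H^2(B,K^\bullet_R(L))\simeq H^2(BG_3\times\mathbf{CP}^\infty,K^\bullet_R(L)). \]
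The right-hand side has $H^2(G_3,K_R^\bullet(L))$ as a retract. Hence
$\kappa(H^2(B,K^\bullet_R(L)))$ is large. The Pontryagin dual of $K_R^c(L)$ is
$X^c(L)\otimes R$. By Poincar\'e duality on the closed oriented manifold $B$, the
diagram $H^{2d-2}(B,X^\bullet(L)\otimes R)$ is dual to the finite codiagram
$H^2(B,K^\bullet_R(L))$. A finite abelian group and its dual have the same
exponent.
\end{proof}

Let $\mathcal{E}$ be a complex elliptic curve, and put
\[ \mathcal{A}=\bigl(Z\times(\mathcal{E}\otimes_\ZZ L)\bigr)/G_3. \]
This is a projective abelian scheme over $B$. Its underlying torus bundle is
attached to the lattice $L\oplus L$, of which $L$ is a retract. By \eqref{image}
and Lemma \ref{trunc}, we obtain the following.

\begin{coro}\label{abelian}
In the Leray spectral sequence of $\mathcal{A}\to B$ with coefficients $R$, the
order of $d_{a,b}$ is divisible by $p^v$.
\end{coro}

\subsection{Passage to finite groups}
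We need two more results.
\begin{itemize}
\item (Jouanolou \cite[Lemme 1.5]{Jo}.) Over every quasi-projective variety there
is a torsor under a vector bundle whose total space is affine.
\item (Achinger \cite{Ac}.) Every connected affine scheme $T$ of prime
characteristic is a $K(\pi,1)$. That is,
$H^*(\pi_1^{\text{\'et}}(T),M)\simeq H^*_{\text{\'et}}(T,M)$ for every finite
locally constant sheaf $M$ of abelian groups on $T$.
\end{itemize}

\begin{prop}\label{finite}
There are a finite group $G$ and a homomorphism $G\to G_3$ such that, in the
Hochschild--Serre spectral sequence of $L\rtimes G$ with coefficients $R$, the
order of $d_{a,b}$ is divisible by $p^v$.
\end{prop}

\begin{proof}
Spread out the $G_3$-torsor $Z\to B$ over a finitely generated subring of $\CC$
in which $p$ is invertible, in such a way that $B$ stays smooth and projective
with geometrically connected fibres. Let $B'$ be a geometric fibre over a closed
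point. Its characteristic is a prime different from $p$. Let $T\to B'$ be a
Jouanolou torsor and $\Pi=\pi_1^{\text{\'et}}(T)$. The $G_3$-torsor gives a
continuous homomorphism $\Pi\to G_3$.

Smooth and proper base change, homotopy invariance and Achinger's theorem give
isomorphisms of diagrams
\begin{align*}
H^{2d-2}(B,X^\bullet(L)\otimes R)
&\simeq H^{2d-2}_{\text{\'et}}(T,X^\bullet(L)\otimes R)\\
&\simeq\varinjlim_G H^{2d-2}(G,X^\bullet(L)\otimes R).
\end{align*}
Here $G$ runs over the finite quotients of $\Pi$ through which $\Pi\to G_3$
factors. The functor $\omega$ commutes with this colimit. By Proposition
\ref{variety}, its value on the left contains an element of order $p^v$. That
element comes from some $G$, where it has order divisible by $p^v$.
\end{proof}

Apply Corollary \ref{abelian} and Proposition \ref{finite} to the admissible pair
$(1,1)$. Together with Proposition \ref{upper}, this gives Theorem \ref{C}.

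\begin{theo}
The differential $d_{a,b}$ can be nonzero with coefficients $\FF_p$ if and only
if $p-1$ divides $b-a$. In that case it is nonzero for some finite group, and for
some projective abelian scheme over a smooth projective complex variety.
\end{theo}

\subsection{Integral coefficients}

\begin{lemm}\label{kunneth}
Let $B$ and $B_0$ be CW complexes with finitely many cells in each dimension, and
suppose that $\ZZ/p^j$ is a direct summand of $H^2(B_0,\ZZ)$. For every principal
$G$-cover of $B$ and every $G$-lattice $L$, the diagram
$H^n(B,X^\bullet(L)\otimes\ZZ/p^j)$ is a retract of
$H^{n+2}(B\times B_0,X^\bullet(L))$.
\end{lemm}

\begin{proof}
Up to homotopy, the cellular cochain complex of $B_0$ has
$[\ZZ\xrightarrow{p^j}\ZZ]$ as a direct summand in degrees $1$ and $2$. Tensor
this decomposition with the cellular cochain complex $C^*(B,X^c(L))$, whose terms
are free abelian groups.
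\end{proof}

We can now prove Theorem \ref{B}.

\begin{theo}
For every $n\geq 2$, there are a finite group with a faithful lattice, and a
projective abelian scheme over a smooth projective complex variety, for which
$d_{a,b}$ has order exactly $e(a,b)$ with coefficients $\ZZ$, for all
$1\leq a<b\leq n$.
\end{theo}

\begin{proof}
Let $1\leq a<b\leq n$, let $p$ be a prime factor of $e(a,b)$, and let
$v=v_p(e(a,b))$. Choose $j$ as in Corollary \ref{adm}. Corollary \ref{abelian}
and Proposition \ref{finite} give an abelian scheme and a finite group for which
the order of $d_{a,b}$ with coefficients $\ZZ/p^j$ is divisible by $p^v$.

Multiply the base of the abelian scheme by a Godeaux--Serre surface with
fundamental group $\ZZ/p^j$. Multiply the finite group by $\ZZ/p^j$, acting
trivially on the lattice. In both cases, the torsion subgroup of $H^2(-,\ZZ)$ of
the new factor is $\ZZ/p^j$. By Lemma \ref{kunneth} and \eqref{image}, the order
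of $d_{a,b}$ with coefficients $\ZZ$ is now divisible by $p^v$.

Take the product of these examples over the finitely many triples $(a,b,p)$. In
the case of groups, also add the regular representation to the lattice, which
makes it faithful. The spectral sequence of each example is a retract of the
resulting one. So the order of each $d_{a,b}$ is a multiple of $e(a,b)$, and it
equals $e(a,b)$ by Proposition \ref{upper}.
\end{proof}

The groups and lattices obtained in this way are very large. We do not determine
the smallest rank of $L$ for which the order $e(a,b)$ is attained.

\end{document}
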